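\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\rat{\dashrightarrow}

\begin{document}

\title[Generically large fundamental groups]
{Quasiprojective manifolds with\\ generically large fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the logarithmic version of Koll\'ar's structure conjecture. Up to a
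finite \'etale cover, a quasiprojective manifold with generically large
fundamental group is birational to a family of torus bundles over abelian
varieties. The fundamental group of the fibre injects, and the base is an
orbifold of general type whose fundamental group is again generically large.
We assume neither linearity nor residual finiteness. The proof combines two
recent theorems, on good minimal models and on special manifolds, with a mixed
Hodge structure on the image of the fundamental group of a general fibre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $U$ be a connected quasiprojective manifold over $\C$. Its fundamental group
is \textbf{generically large} if, for every closed subvariety of positive
dimension through a very general point, the fundamental group of the
normalization has infinite image in $\pi_1(U)$. The Shafarevich map of Campana
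and Koll\'ar \cite{Cam94,Kol93} reduces the study of arbitrary fundamental
groups, modulo a finite normal subgroup, to this case, provided one allows
orbifolds.

For projective $U$, Koll\'ar conjectured that such manifolds have a very
restricted shape \cite[Conjecture 4.18]{Kol95}: a finite \'etale cover should be
birational to a smooth family of abelian varieties, over a base of general type
with generically large fundamental group. Fibrations in abelian varieties are
analysed from this point of view in \cite[\S 6]{Kol93}.

In the quasiprojective case, Cadorel, Deng and Yamanoi \cite{CDY} described the
logarithmic Iitaka fibration when $\pi_1(U)$ has a generically large reductive
linear representation. They also observed that non-abelian nilpotent groups
appear, so that semi-abelian fibres cannot suffice in general. We treat here all
quasiprojective manifolds, with no hypothesis on the group.

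\subsection{The structure theorem}
A \textbf{smooth orbifold} $(Z,\Delta)$ is a projective manifold with a divisor
$\Delta=\sum(1-1/m_i)D_i$ having simple normal crossing support, where
$m_i\in\{2,3,\dots,\infty\}$. Its fundamental group $\pi_1(Z,\Delta)$ is the
quotient of $\pi_1(Z\setminus\Supp\Delta)$ by the relations $\gamma_i^{m_i}=1$,
where $m_i<\infty$ and $\gamma_i$ is a meridian of $D_i$.

\begin{THM}\label{A}
Let $U$ be a quasiprojective manifold with generically large fundamental group.
There exist a finite \'etale cover $U'\to U$, a smooth orbifold $(Z,\Delta)$ and
a tower
\[
\cP\longrightarrow\cA\longrightarrow Z\setminus\Supp\Delta ,
\]
where $\cA$ is a smooth projective family of abelian varieties and $\cP$ is a
principal $(\C^*)^r$-bundle over $\cA$, with the following properties.
\begin{enumerate}
\item There is a birational map $U'\rat\cP$. If $P$ is a fibre of $\cP$ over the
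base, this map induces an exact sequence
\[
1\longrightarrow\pi_1(P)\longrightarrow\pi_1(U')\longrightarrow
\pi_1(Z,\Delta)\longrightarrow1 .
\]
\item The divisor $K_Z+\Delta$ is big.
\item The group $\pi_1(Z,\Delta)$ is generically large.
\end{enumerate}
\end{THM}

The meaning of (1) is that the surjection onto $\pi_1(U')$ from the fundamental
group of a common open subset factors through $\pi_1(\cP)$. Each level of the
tower may have relative dimension zero, and $Z$ may be a point. The proof applies
equally to a smooth orbifold in place of $U$.

The finite multiplicities of $\Delta$ are the orders of meridians in
$\pi_1(Z,\Delta)$. A finite cover removes them when this group is residually
finite. We do not claim that they can always be removed.

\begin{COR}\label{B}
Let $U$ be as in Theorem \ref{A}.
\begin{enumerate}
\item If $\pi_1(Z,\Delta)$ is residually finite, then after a further finite
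\'etale cover $\Delta$ is reduced. In that case $Z\setminus\Delta$ is of log
general type, its fundamental group is generically large, and
$\pi_1(U')\simeq\pi_1(\cP)$.
\item The logarithmic Kodaira dimension of $U$ is non-negative.
\item If $\pi_1(U)$ has no infinite abelian normal subgroup, then $U$ is of log
general type.
\end{enumerate}
\end{COR}

\begin{COR}\label{C}
Let $U$ be any quasiprojective manifold. There is a finite normal subgroup $K$ of
$\pi_1(U)$ such that a finite index subgroup of $\pi_1(U)/K$ is an extension of
$\pi_1(Z,\Delta)$ by $\pi_1(P)$. Here $P$ is a torus bundle over an abelian
variety, and $(Z,\Delta)$ is a smooth orbifold with $K_Z+\Delta$ big and
generically large fundamental group.
\end{COR}

\subsection{Fundamental groups of fibres}
The difficulty in Theorem \ref{A} is to control the fibre inside $\pi_1(U)$, and
to keep generic largeness when passing to the base. Both points follow from the
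next result.

\begin{THM}\label{D}
Let $f:U\to W$ be a dominant morphism of quasiprojective manifolds with connected
general fibre $F$, and let $N$ be the image of $\pi_1(F)$ in $\pi_1(U)$. Then
$H^1(N,\Q)$ is a mixed Hodge substructure of $H^1(F,\Q)$.
\end{THM}

For projective manifolds fibred over a curve, compare Arapura \cite{Ara}. The
statement is false if $\pi_1(U)$ is replaced by an arbitrary quotient
(Example \ref{E:quotient}).

\subsection{Two recent inputs}
Theorem \ref{A} and its corollaries rely on the following results from preprints
of 2026, which we use as stated. Theorem \ref{D} is independent of them.

\begin{thm}[OpenAI \cite{OAmm,OAab}]\label{T:gmm}
Let $(X,B)$ be a projective log canonical pair with rational boundary. If $K_X+B$
is pseudo-effective, then the pair has a minimal model on which the log canonical
divisor is semiample.
\end{thm}

Let $Y$ be a projective manifold and $D$ a simple normal crossing divisor. The
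manifold $Y\setminus D$ is \textbf{special} \cite{Cam11} if $\kappa(L)<p$ for all
$p\ge1$ and all rank one subsheaves $L\subset\Omega^p_Y(\log D)$.

\begin{thm}[Jiang--Li \cite{JL}]\label{T:JL}
The fundamental group of a special quasiprojective manifold is virtually
nilpotent of class at most two.
\end{thm}

The compact case of Theorem \ref{T:JL} is \cite{OAcamp}, and the case of linear
quotients is treated in \cite{CDY,CDHP}. We need it only to produce fibrations
with nilpotent fibre group.

\subsection{Structure of the paper}
Section \ref{S:rep} fixes the language. Section \ref{S:hodge} proves Theorem
\ref{D}. Section \ref{S:layers} studies fibrations in semi-abelian varieties,
which we call layers, and Section \ref{S:exist} shows that a layer exists unless
we are in the general type case. Theorem \ref{A} and its corollaries are proved
in Section \ref{S:structure}, and Section \ref{S:ex} contains examples. The
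appendix transfers Theorem \ref{T:JL} to log Calabi--Yau pairs.

\section{Representations and fibrations}\label{S:rep}

\subsection{Ramification}
A \textbf{representation} on a variety $X$ is a surjection
$\rho:\pi_1(X^\circ)\to G$ onto an abstract group, where $X^\circ$ is a smooth
dense Zariski open subset. Its restriction to a smaller open subset is still
surjective, and we identify the two. Thus $\rho$ lives on every birational model
of $X$. We say that $\rho$ is \emph{defined on} a smooth model $V$ if it factors
through $\pi_1(V)$.

For a prime divisor $E$ on a normal model, let $m(E)\in\{1,2,\dots,\infty\}$ be
the order of the image of a meridian of $E$. On a normal model $X$ put
\[
\Delta_\rho=\sum_{E\subset X}\Big(1-\frac1{m(E)}\Big)E .
\]
Then $\rho$ is defined on $X_{\rm reg}\setminus\Supp\Delta_\rho$. We call $\rho$
\begin{itemize}
\item \textbf{generically large} if subvarieties of positive dimension through a
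very general point have infinite image in $G$;
\item \textbf{of general type} if $K_X+\Delta_\rho$ is big on every smooth
projective model;
\item \textbf{full} if its kernel is normally generated by finitely many powers
of meridians, of divisors lying on arbitrary models.
\end{itemize}
Shrinking $X^\circ$ only adds meridians to the kernel, so fullness does not
depend on $X^\circ$. The identity of $\pi_1(U)$ is full.

A finite index subgroup $G'\subset G$ determines a finite \'etale cover of
$X^\circ$ with a representation onto $G'$. We call it a \textbf{finite cover} of
$\rho$.

\subsection{Fibrations}
A \textbf{fibration} $f:X\rat Z$ is a dominant rational map with irreducible
general fibre. After shrinking, $f:X^\circ\to Z^\circ$ is the complement of a
relative normal crossing divisor in a smooth projective family. It is then a
topological fibre bundle, say with fibre $F$. The \textbf{fibre group}
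$N=\rho(\pi_1(F))$ is finitely generated and normal in $G$, and $\rho$ induces a
representation
\[
\rho_Z:\pi_1(Z^\circ)\longrightarrow G/N .
\]
This way of passing to the base is the one used for fibrations over curves in
\cite[Lemma 3.5]{CS} and \cite[\S3]{LPT}.

On the finite cover given by $G'$, Stein factorization turns $f$ into a fibration
with fibre group $N\cap G'$. Its base is the finite cover of $\rho_Z$ given by
$G'N/N$. In particular every finite cover of $\rho_Z$ comes from a finite cover
of $\rho$ with the same fibres.

Generic largeness passes to finite covers and to very general fibres. If $\rho$
is not generically large, there is a fibration with fibres of positive dimension
and finite fibre group, namely the Shafarevich map of $\ker\rho$
\cite[Theorem 4.1]{Kol93}.

\begin{lemma}\label{L:full}
Let $\rho$ be full. Then its finite covers are full, and $\rho_Z$ is full for
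every fibration $X\rat Z$. Moreover, on a suitable model $(X,\Delta_\rho)$ is a
smooth orbifold and $G=\pi_1(X,\Delta_\rho)$.
\end{lemma}

\begin{proof}
A finite cover has the same kernel as $\rho$. Upstairs this kernel is normally
generated by finitely many conjugates of the given generators, and a power of a
meridian which lifts to a loop lifts to a power of a meridian.

The kernel of $\rho_Z$ is the image of $\ker\rho$. The restriction of a
divisorial valuation of $\C(X)$ to $\C(Z)$ is trivial or a multiple of a
divisorial valuation. So $f$ sends a meridian to $1$ or to a power of a meridian.

For the last assertion, take a smooth projective model which carries the finitely
many divisors involved, and on which the complement of $X^\circ$, shrunk if
necessary, is a simple normal crossing divisor.
\end{proof}

\subsection{Two elementary lemmas}
We use several times Minkowski's remark that an automorphism of finite order of a
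lattice $L$ is trivial if it is trivial on $L/3L$.

\begin{lemma}\label{L:nilp}
Let $N$ be a finitely generated, virtually nilpotent, normal subgroup of $G$.
Then $N\cap G'$ is nilpotent for some finite index subgroup $G'\subset G$.
\end{lemma}

\begin{proof}
Choose a characteristic, torsion-free, nilpotent subgroup $N_0\subset N$ of
finite index, and put $L=H_1(N_0,\Z)/\text{torsion}$. Let $G'$ be the kernel of
the action of $G$ on $N/N_0$ and on $L/3L$. It contains $N_0$. An element of
$N\cap G'$ acts on $L$ with finite order, hence trivially. It therefore acts
trivially on the graded pieces of the rational lower central series of $N_0$.
Since $(N\cap G')/N_0$ is abelian, this gives a central series of $N\cap G'$.
\end{proof}

\begin{lemma}\label{L:hom}
Let $\varphi:S\rat S'$ be a rational map of semi-abelian varieties such that
$\varphi_*$ factors through $\pi_1(S)$. Then $\varphi$ is a homomorphism followed
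by a translation. If $\varphi_*$ is injective on $\pi_1(S)$ with torsion-free
cokernel, then $\varphi$ is a closed embedding. If $\varphi_*$ is bijective, then
$\varphi$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $S'$ as an extension of an abelian variety by a torus $T$. The map from $S$
to the abelian variety is regular, so $\varphi$ is a rational section of a
$T$-bundle on $S$. Its order along a prime divisor is the image of the meridian
in $\pi_1(T)\subset\pi_1(S')$, which is zero. Hence $\varphi$ is regular, and a
morphism of semi-abelian varieties is a homomorphism up to translation. The other
assertions follow because a semi-abelian variety with trivial fundamental group
is a point, and because a finite kernel is the torsion of the cokernel of
$\varphi_*$.
\end{proof}

\section{The Hodge structure of the fibre group}\label{S:hodge}

In this section $\rho$ is full, $R=\ker\rho$, and $f:X^\circ\to Z^\circ$ is a
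fibration with fibre $F$ and fibre group $N$.

\subsection{Maps to abelian schemes}
Let $\cA\to Z^\circ$ be an abelian scheme and let $L$ be the fundamental group of
a fibre. The zero section gives $\pi_1(\cA)=L\rtimes\pi_1(Z^\circ)$. A morphism
$a:X^\circ\to\cA$ over $Z^\circ$ thus induces $a_*=(c,f_*)$, where
$c:\pi_1(X^\circ)\to L$ is a cocycle.

\begin{lemma}\label{L:cocycle}
If $R$ acts trivially on $L$, then $c$ factors through $G$.
\end{lemma}

\begin{proof}
The restriction of $c$ to $R$ is a homomorphism, equivariant for conjugation. It
is therefore enough to show that $c(\mu)=0$ when $\mu\in R$ is a power of a
meridian.

Such a $\mu$ is the loop around a puncture of an algebraic curve mapping to
$X^\circ$. The pull-back of $\cA$ to this curve has trivial monodromy around the
puncture, so it extends there as an abelian scheme. The section given by $a$
extends too, by properness. Over a small disc, the extended family has
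fundamental group $L$, and the class of the loop $a(\mu)$ in it is $c(\mu)$. This
loop bounds a disc, so $c(\mu)=0$.
\end{proof}

Maps $a$ arise as follows. Let $\cA_1\to Z^\circ$ be a torsor under an abelian
scheme $\cA$. After shrinking $Z^\circ$, it has an \'etale multisection $\Sigma$
of some degree $d$. The formula
\begin{equation}\label{eq:mult}
x\longmapsto\sum_{s\in\Sigma_{f(x)}}(x-s)
\end{equation}
defines a finite \'etale morphism $\cA_1\to\cA$, which is multiplication by $d$ on
the fundamental groups of the fibres.

\subsection{Proof of Theorem \ref{D}}
Removing a closed subset from the fibre induces an injective morphism of mixed
Hodge structures on $H^1$. So Theorem \ref{D} is a special case of the following.

\begin{thm}\label{T:hodge}
If $\rho$ is full, then $H^1(N,\Q)$ is a mixed Hodge substructure of $H^1(F,\Q)$.
\end{thm}

\begin{proof}
The local system $H=R^1f_*\Q$ is an admissible variation of mixed Hodge
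structure. Its part $W_1$ is the cohomology of the compactified fibres. The
quotient $H/W_1$ is of type $(1,1)$ and has finite monodromy. Let $\bar R$ be the
image of $R$ in $\pi_1(Z^\circ)$, which is a normal subgroup. The space
$H_N=\Hom(N,\Q)$ is a local subsystem of $H$ on which $\bar R$ acts trivially.

\emph{Weight one.} Put $H'=(W_1)^{\bar R}$. The local system $W_1$ is semisimple,
and its isotypic components are subvariations \cite[\S4.2]{Del2}. As $\bar R$ is
normal, it acts on each irreducible constituent either trivially or without
invariants. So $H'$ is a sum of isotypic components. Hence $H'$ is a
subvariation, and
\begin{equation}\label{eq:noinv}
(W_1/H')^{\bar R}=0 .
\end{equation}

We claim that $H_N\cap W_1=H'$. The inclusion $\subset$ is clear. Conversely,
$H'$ is the first cohomology of a quotient $\cA$ of the Albanese scheme of the
compactified fibres. The relative Albanese map, followed by \eqref{eq:mult} and
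by the projection, gives $a:X^\circ\to\cA$ with $a^*H^1(\cA_z,\Q)=H'$. By Lemma
\ref{L:cocycle}, the homomorphism $\pi_1(F)\to\pi_1(\cA_z)$ factors through $N$.
Hence $H'\subset H_N$.

\emph{Weight two.} Since $H/W_1$ is of type $(1,1)$, the local system $H_N+W_1$
is a subvariation of $H$. Consider the variation $E=(H_N+W_1)/H'$. By the claim,
its local subsystem $H_N/H'$ maps isomorphically onto $\Gr^W_2E$.

Let $\Gamma\subset\pi_1(Z^\circ)$ be the kernel of the action on $\Gr^W_2E$. It
has finite index and contains $\bar R$. We have $H_N/H'\subset E^\Gamma$, while
$E^\Gamma\cap W_1E=0$ by \eqref{eq:noinv}. Therefore $H_N/H'=E^\Gamma$. By the
theorem of the fixed part \cite{SZ}, applied on the finite cover of $Z^\circ$
defined by $\Gamma$, this is a mixed Hodge substructure of $E$. Its inverse image
$H_N$ is then a mixed Hodge substructure of $H$.
\end{proof}

\begin{cor}\label{C:alb}
After shrinking $Z^\circ$, there are a torsor $\cS\to Z^\circ$ under a
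semi-abelian scheme and a morphism $\alpha:X^\circ\to\cS$ over $Z^\circ$ such
that, on fibres, $\alpha_*$ is the composition
\[
\pi_1(F)\longrightarrow N\longrightarrow H_1(N,\Z)/\mathrm{torsion}=\pi_1(\cS_z).
\]
If $\rho$ is generically large and $[N,N]$ is finite, then $\alpha$ is
generically finite onto its image.
\end{cor}

\begin{proof}
The Albanese torsor of the generic fibre \cite[Appendix A]{Wit} spreads out to a
family of quasi-Albanese maps. The kernel of
$H_1(F,\Z)/\text{torsion}\to H_1(N,\Z)/\text{torsion}$ is a primitive sublattice,
invariant under monodromy. By Theorem \ref{T:hodge} it is a mixed Hodge
substructure. It is thus the homology of a semi-abelian subscheme
\cite[\S10.1]{Del3}, and we let $\cS$ be the quotient.

If $[N,N]$ is finite, the kernel of $N\to\pi_1(\cS_z)$ is finite. The components
of the fibres of $\alpha$ then have finite image in $G$, which gives the last
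assertion.
\end{proof}

\section{Layers}\label{S:layers}

Throughout this section $\rho$ is full and generically large. A fibration
$f:X\rat Z$ is a \textbf{layer} if its very general fibre is birational to a
semi-abelian variety $S$ on which the restriction of $\rho$ is defined. We speak
of a \emph{toric} or an \emph{abelian} layer when $S$ is a torus or an abelian
variety. On a finite cover a layer remains a layer, with isogenous fibres.

\subsection{The base of a layer}

\begin{prop}\label{P:layer}
Let $f:X\rat Z$ be a layer with fibre $S$ and fibre group $N$. Then:
\begin{enumerate}
\item $\pi_1(S)\to N$ is an isomorphism;
\item $X$ is birational over $Z$ to a torsor $\cS\to Z^\circ$ under a
semi-abelian scheme, and $\rho$ is defined on $\cS$;
\item $\rho_Z$ is full and generically large.
\end{enumerate}
\end{prop}

\begin{proof}
The group $N$ is abelian, so the map $\alpha$ of Corollary \ref{C:alb} is
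generically finite onto its image. By Lemma \ref{L:hom}, on a very general fibre
it is a homomorphism $S\to\cS_z$ up to translation. This homomorphism has finite
kernel and is surjective on fundamental groups, so it is an isomorphism. This
proves (1), and shows that $\alpha$ is birational. The meridians of horizontal
divisors of $\cS$ lie in the fibres, so $\rho$ kills them. Shrinking $Z^\circ$
removes the remaining components of $\Delta_\rho$, and (2) follows.

Fullness in (3) is Lemma \ref{L:full}. Suppose that $\rho_Z$ is not generically
large. Then some fibration $Z\rat W$ has fibres of positive dimension and finite
fibre group. Let $F'$ be the fibre of the composite $X\rat W$ and $N'$ its fibre
group. We have $\dim F'>\dim S$, and $N$ has finite index in $N'$.

Replace $G$ by the kernel of its action on $N/3N$, which contains $N$. Now $N$ is
central in $N'$. By Schur's theorem $[N',N']$ is finite, and the restriction
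$H^1(N',\Q)\to H^1(N,\Q)$ is bijective. Corollary \ref{C:alb} gives a map from
$F'$ to a semi-abelian variety $S'$, generically finite onto its image, with
$H^1(S',\Q)=H^1(N',\Q)$. Restriction from $F'$ to a fibre of $f$ is then an
isomorphism of mixed Hodge structures $H^1(S',\Q)\simeq H^1(S,\Q)$. Therefore
\[
\dim F'\le\dim S'=\dim S ,
\]
a contradiction.
\end{proof}

If the fibre $S$ of a layer has a non-trivial toric part, then by (2) the orbits
of this torus form a non-trivial toric layer.

\subsection{Composition of layers}

\begin{prop}\label{P:compose}
Let $X\rat Y$ be a toric or abelian layer of $\rho$, with fibre $S_1$. Let
$Y\rat Z$ be a toric or abelian layer of $\rho_Y$, with fibre $S_2$. Assume that
$S_1$ is an abelian variety or that $S_2$ is a torus. Then, on a finite cover,
the composite is a layer. Up to isogeny its fibre is an extension of $S_2$ by
$S_1$.
\end{prop}

\begin{proof}
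Let $F$ be a very general fibre of the composite and $N$ its fibre group. By
Proposition \ref{P:layer} there is an exact sequence
\[
1\to N_1\to N\to N_2\to1,\qquad N_i=\pi_1(S_i).
\]
The action of $N_2$ on $N_1$ is the monodromy of a pure polarizable variation of
Hodge structure on an open subset of $S_2$. It is abelian, hence finite
\cite[4.2.9]{Del2}. After replacing $G$ by the kernel of its action on
$N_1/3N_1$, the extension is central. We show that $N$ is then a free abelian
group.

Suppose that $S_1$ is an abelian variety. Apply Lemma \ref{L:cocycle} to the map
\eqref{eq:mult} for the torsor given by Proposition \ref{P:layer}(2). We get a
cocycle $c:G\to N_1$ which is multiplication by $d$ on $N_1$. Its restriction to
$N$ is a homomorphism, so $N$ embeds in $N_1\times N_2$.

Suppose that $S_2$ is a torus. The class of the extension lies in
$H^2(N_2,N_1)=H^2(S_2,N_1)$, which is torsion-free. This class dies on $N$, hence
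on $F$. On the other hand, $H^2(S_2,\C)$ is represented by logarithmic $2$-forms,
and $F\to S_2$ is dominant. A non-zero logarithmic form is non-zero in cohomology
\cite[3.2.13]{Del2}. So $H^2(S_2,\C)\to H^2(F,\C)$ is injective, and the
extension splits.

Corollary \ref{C:alb} now gives $\alpha:F\to S$, with $S$ semi-abelian,
$\pi_1(S)=N$ and $\alpha_*=\rho|_F$. By Lemma \ref{L:hom}, $\alpha$ maps each very
general fibre of $F\rat S_2$ birationally onto a coset of the semi-abelian
subvariety of $S$ with fundamental group $N_1$. Call this subvariety $S_1$. The
induced map $S_2\rat S/S_1$ is bijective on fundamental groups, so it is an
isomorphism by the same lemma. Hence $\alpha$ is birational.
\end{proof}

\section{Existence of layers}\label{S:exist}

\subsection{Log Calabi--Yau pairs}
A \textbf{log Calabi--Yau pair} is a projective log canonical pair $(F,B)$ with
rational boundary and $K_F+B\sim_\Q0$. The next proposition is proved in Appendix
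\ref{S:app}, and it is the only place where Theorem \ref{T:JL} is used. Orbifold
fundamental groups of such pairs are also studied in \cite{FGSW,BF,FS}.

\begin{prop}\label{P:CY}
Let $(F,B)$ be a log Calabi--Yau pair, and put
$V=F_{\rm reg}\setminus\lfloor B\rfloor$.
\begin{enumerate}
\item Logarithmic $1$-forms on $V$ which are independent over $\C$ are
independent over $\C(F)$.
\item If $\rho$ is a representation on $F$ with $\Delta_\rho\le B$, then its group
is virtually nilpotent.
\end{enumerate}
\end{prop}

\begin{prop}\label{P:semiab}
Let $(F,B)$ be a log Calabi--Yau pair. Let $\rho$ be a generically large
representation on $F$, onto a nilpotent group $N$, with $\Delta_\rho\le B$.
Assume that a resolution of $F$ either has irregularity zero or has a generically
finite Albanese map. Then $B$ is reduced, and $F$ is birational to a semi-abelian
variety on which $\rho$ is defined.
\end{prop}

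\begin{proof}
Put $V=F_{\rm reg}\setminus\lfloor B\rfloor$. We first show that the
quasi-Albanese map of $V$ is generically finite onto its image. This is clear in
the second case, so assume that the irregularity is zero.

The meridians of divisors meeting $V$ have finite order in $N$. Hence the map to
$H_1(N,\Z)/\text{torsion}$ factors through $\pi_1(V)$, and
$H^1(N,\C)\subset H^1(V,\C)$. The latter space consists of logarithmic $1$-forms,
because the irregularity is zero. By Proposition \ref{P:CY}(1), the space
$\bigwedge^2H^1(N,\C)$ injects into the logarithmic $2$-forms. It therefore
injects into $H^2(F^\circ,\C)$, for any open subset $F^\circ\subset V$ on which
$\rho$ is defined. So the cup product $\bigwedge^2H^1(N,\C)\to H^2(N,\C)$ is
injective.

The kernel of this cup product is dual to $([N,N]/[N,[N,N]])\otimes\C$. As $N$ is
finitely generated and nilpotent, it follows that $[N,N]$ is finite. The
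components of the general fibres of the quasi-Albanese map of $V$ thus have
finite image in $N$. By generic largeness they are points.

Pulling back a suitable invariant form, we obtain a non-zero logarithmic form
$\omega$ of top degree on $V$. Then
\[
0\sim_\Q K_F+B\sim\big(\dv\omega+\lfloor B\rfloor\big)+\big(B-\lfloor B\rfloor\big),
\]
and both terms on the right are effective. Hence $B$ is reduced, and $\rho$ is
defined on $V$. Moreover $V$ has logarithmic Kodaira dimension zero, since its
logarithmic pluricanonical forms are sections of multiples of $K_F+B$.

By Kawamata's theorem \cite{Kaw} the quasi-Albanese map $V\to S$ is birational.
By \cite{MPT} it is proper over the complement of a closed subset of codimension
at least two in $S$. The inverse image of this complement has fundamental group
$\pi_1(S)$, so $\rho$ is defined on $S$.
\end{proof}

\subsection{Calabi--Yau fibrations}
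A \textbf{Calabi--Yau fibration} of $\rho$ consists of a projective fibration
$X\to Z$ between normal quasiprojective models, with fibres of positive
dimension, and of a rational boundary $B\ge\Delta_\rho$ such that $(X,B)$ is log
canonical and $K_X+B\sim_{\Q,Z}0$. Its general fibre $(F,B|_F)$ is a log
Calabi--Yau pair, and $\Delta_{\rho|_F}\le B|_F$.

This structure passes to finite covers. Indeed, normalize $X$ in the cover and
take the crepant pull-back of $B$. Consider a divisor with coefficient $b$ and
order $m$, and a divisor above it with ramification index $e$. The latter has
order $m/e$, and its coefficient is $1-e(1-b)\ge1-e/m$.

\begin{prop}\label{P:exist}
Let $\rho$ be full, generically large and not of general type. Then some finite
cover of $\rho$ has a toric or abelian layer with fibres of positive dimension.
\end{prop}

\begin{proof}
There is a smooth projective model on which $K_X+\Delta_\rho$ is not big. The
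same then holds on every higher model, so we may assume that $(X,\Delta_\rho)$ is
a smooth orbifold.

If $K_X+\Delta_\rho$ is pseudo-effective, the semiample fibration of the minimal
model given by Theorem \ref{T:gmm} is a Calabi--Yau fibration. Otherwise a
minimal model program ends with a Mori fibre space \cite{BCHM}. Adding a general
relatively ample $\Q$-divisor to the boundary again gives a Calabi--Yau
fibration.

Among all Calabi--Yau fibrations of all finite covers of $\rho$, choose one,
$X\to Z$, whose fibres $F$ have minimal dimension. By Proposition \ref{P:CY}(2)
and Lemma \ref{L:nilp}, we may assume that its fibre group is nilpotent. Taking a
dlt modification, we may also assume that $X$ has rational singularities. After
shrinking $Z$, the relative Albanese map is then a morphism on $X$.

Suppose that the irregularity of $F$ is positive. The Stein factorization of the
relative Albanese map has fibres of dimension less than $\dim F$. If this
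dimension were positive, we would get a Calabi--Yau fibration, contradicting
minimality. So the Albanese map of $F$ is generically finite.

In all cases Proposition \ref{P:semiab} applies to the very general fibre, and
$X\to Z$ is a layer. If it is not abelian, it contains a non-trivial toric layer.
\end{proof}

\section{Structure}\label{S:structure}

\subsection{Proof of Theorem \ref{A}}
Let $\rho$ be any full and generically large representation on $X$, for instance
the identity of $\pi_1(U)$. We pass to finite covers without changing notation.

\emph{Choice of the two layers.} Among all toric layers of all finite covers of
$\rho$, choose one, $X\rat Y$, with fibres of maximal dimension $r\ge0$. Let
$N_1\simeq\Z^r$ be its fibre group. A family of tori has finite monodromy, so we
may assume that $N_1$ is central in $G$. By Proposition \ref{P:layer}, $\rho_Y$
is full and generically large.

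Among all abelian layers of all finite covers of $\rho_Y$, choose one, $Y\rat Z$,
with fibres of maximal dimension $g\ge0$. Let $N_2\simeq\Z^{2g}$ be its fibre
group, and put $Q=(G/N_1)/N_2$. The representation $\rho_Z$ onto $Q$ is full and
generically large. Both choices remain maximal on every further finite cover.

\emph{The representation $\rho_Z$ is of general type.} Suppose it is not. By
Proposition \ref{P:exist}, after a finite cover there is a non-trivial toric or
abelian layer $Z\rat W$. By Proposition \ref{P:compose}, after a further cover
the composite $Y\rat W$ is a layer.

If $Z\rat W$ is abelian, then so is $Y\rat W$, which contradicts the maximality
of $g$. If $Z\rat W$ is toric, then the fibre of $Y\rat W$ has a non-trivial
toric part, so $\rho_Y$ has a non-trivial toric layer. Its composite with
$X\rat Y$ is, on a finite cover, a toric layer with fibres of dimension greater
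than $r$, by Proposition \ref{P:compose} again. This is also a contradiction.

By Lemma \ref{L:full}, choose a model such that $(Z,\Delta)$ is a smooth orbifold
with $\Delta=\Delta_{\rho_Z}$ and $Q=\pi_1(Z,\Delta)$. Assertions (2) and (3) now
hold. It remains to build the tower over $Z^*=Z\setminus\Supp\Delta$.

\emph{The family $\cA$.} Over an open subset $Z^\circ\subset Z^*$, the variety
$Y$ is birational to a torsor $\cA_1$ under an abelian scheme $\cA_0$, and
$\rho_Y$ is defined on $\cA_1$. The monodromy of $\cA_0$ is the action of $Q$ on
$N_2$, so it factors through $\pi_1(Z^*)$. Hence $\cA_0$ extends to an abelian
scheme over $Z^*$ \cite[\S4]{Gro}.

Apply Lemma \ref{L:cocycle} to the map \eqref{eq:mult}. It yields a homomorphism
\[
\iota:G/N_1\longrightarrow N_2\rtimes Q
\]
which is multiplication by $d$ on $N_2$ and induces the identity of $Q$. So
$\iota$ is injective and its image has index $d^{2g}$. Let $\cA\to\cA_0$ be the
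finite \'etale cover defined by the inverse image of $\iota(G/N_1)$ in
$\pi_1(\cA_0)=N_2\rtimes\pi_1(Z^*)$.

Over $Z^\circ$ the map \eqref{eq:mult} lifts to $\cA$. Both covers have degree
$d^{2g}$, so $\cA$ restricts to $\cA_1$. Thus $\cA\to Z^*$ is a smooth projective
family of abelian varieties birational to $Y$. By construction $\rho_Y$ is defined
on $\cA$.

\emph{The bundle $\cP$.} Put $T=(\C^*)^r$, with $\pi_1(T)=N_1$. Since $N_1$ is
central, the torsor of Proposition \ref{P:layer}(2) is a torsor under the split
torus $T$. By Hilbert's Theorem 90, $X$ is birational to $\cA^\circ\times T$ for
some open subset $\cA^\circ\subset\cA$, and $\rho$ is defined on this product.

Let $E_j$ be the divisors in $\cA\setminus\cA^\circ$, and let $\mu_j$ be a
meridian of $E_j$, viewed in $\cA^\circ\times\{1\}$. As $\rho_Y$ is defined on
$\cA$, the element $\lambda_j=\rho(\mu_j)$ lies in $N_1=\Hom(\C^*,T)$. Let
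$\cP\to\cA$ be the principal $T$-bundle having a rational section with divisor
$\sum\lambda_jE_j$. This section identifies $\cP|_{\cA^\circ}$ with
$\cA^\circ\times T$. The meridian of $\cP|_{E_j}$ is then $\mu_j\lambda_j^{-1}$,
which $\rho$ kills. So $\rho$ is defined on $\cP$.

Finally, for a fibre $P\to A$ of the tower, $\pi_1(P)$ is an extension of
$\pi_1(A)$ by $\pi_1(T)$. These two groups map isomorphically onto $N_2$ and
$N_1$. Hence $\pi_1(P)$ maps isomorphically onto the kernel of $G\to Q$. This
proves (1). \qed

\subsection{Proof of Corollary \ref{B}}
(1) The images in $Q$ of the local fundamental groups of $Z^*$ at the points of
$Z$ are finitely generated abelian groups. They fall into finitely many conjugacy
classes. If $Q$ is residually finite, some normal subgroup of finite index
contains none of their non-trivial torsion elements. On the corresponding cover,
every meridian on every model lies in a conjugate of a local group. It is
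therefore trivial or of infinite order.

The proof of Theorem \ref{A}, run on this cover with the same two layers, gives a
reduced $\Delta$. Then $Q=\pi_1(Z^*)$, and the homotopy sequence of $\cP\to Z^*$
shows that $\pi_1(\cP)\to\pi_1(U')$ is bijective.

(2) Write $U=X\setminus D$ with $D$ a simple normal crossing divisor, so that
$\Delta_\rho\le D$. By Theorem \ref{T:gmm} it suffices to show that $K_X+D$ is
pseudo-effective. If it is not, a minimal model program gives a Mori fibre space
with $\Q$-factorial dlt total space. Adding a general relatively ample
$\Q$-divisor $H$ with small coefficients makes it a Calabi--Yau fibration.

Pass to a finite cover on which the fibre group is nilpotent. For small
$\varepsilon>0$, the crepant pull-back of $(1-\varepsilon)D$ makes the general
fibre a klt log Fano pair. Its resolutions therefore have irregularity zero. By
Proposition \ref{P:semiab}, the Calabi--Yau boundary of a very general fibre is
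reduced. But the pull-back of $H$ appears in it with fractional coefficients, a
contradiction.

(3) We may take $U'\to U$ Galois. The finitely many conjugates of $\pi_1(P)$ are
nilpotent and normal in $\pi_1(U')$. By Fitting's theorem they generate a finitely
generated nilpotent normal subgroup of $\pi_1(U)$. If $P$ is not a point, this
subgroup is infinite, and so is its centre, against the hypothesis. Hence $P$ is
a point, and the identity of $\pi_1(U')$ is of general type. On a normal crossing
compactification of $U'$, the divisor $\Delta_\rho$ is at most the boundary. So
$U'$ is of log general type, and therefore so is $U$. \qed

\subsection{Proof of Corollary \ref{C}}
Start from the identity of $\pi_1(U)$. As long as the representation is not
generically large, pass to the base of a non-trivial fibration with finite fibre
group. The dimension drops at each step, and fullness is preserved by Lemma
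\ref{L:full}. We reach a full and generically large representation onto
$\pi_1(U)/K$ with $K$ finite. The proof of Theorem \ref{A} applies to it. \qed

\section{Examples}\label{S:ex}

\begin{example}
Let $P$ be the complement of the zero section in a line bundle of non-zero degree
on an elliptic curve, as in \cite{CDY}. Its fundamental group is a Heisenberg
group. It is generically large, because a curve in $P$ is either a fibre or
dominates the elliptic curve. No finite index subgroup is abelian. So the case
excluded from Proposition \ref{P:compose} does occur, and the two levels of
Theorem \ref{A} cannot be merged into a single semi-abelian family.
\end{example}

\begin{example}
Let $\cA\to Z^*$ be the universal elliptic curve over a modular curve of level at
least three. Let $\cP$ be the $\C^*$-bundle of a relatively ample line bundle on
$\cA$. As $Z^*$ is aspherical, the Heisenberg group of the fibre injects into
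$\pi_1(\cP)$, which is therefore generically large. Here the torus, the abelian
variety and the base are all non-trivial, and the fibres vary in moduli.
\end{example}

\begin{example}\label{E:quotient}
Let $A$ be a simple abelian surface and $\rho:\pi_1(A)\to\Z$ a surjection. The
fundamental group of the normalization of any curve has finite index image in
$\pi_1(A)$, so $\rho$ is generically large. For the fibration of $A$ over a
point, $H^1(N,\Q)$ is a line in $H^1(A,\Q)$, hence not a Hodge substructure, and
$\pi_1(A)$ does not inject. Fullness is thus needed in both Theorem \ref{T:hodge}
and Proposition \ref{P:layer}.
\end{example}

\appendix
\section{From log Calabi--Yau pairs to special manifolds}\label{S:app}

We prove here Proposition \ref{P:CY}.

\subsection{Differential forms}
Let $X$ be a projective manifold of dimension $n$, and $B$ a rational boundary
with simple normal crossing support. Let $\omega$ be a non-zero rational
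$p$-form. At a general point of a prime divisor $E$, choose coordinates with
$E=\{z_1=0\}$ and write $\omega=\sum a_I\,dz_I$. If $b$ is the coefficient of $E$
in $B$, let the coefficient of $E$ in the $\Q$-divisor $\dv_B\omega$ be
\[
\min\Big(\min_{1\in I}\ord_Ea_I+b,\ \min_{1\notin I}\ord_Ea_I\Big).
\]
We call $(X,B)$ \emph{special} if $\kappa(\dv_B\omega)<p$ for all $p\ge1$ and all
$\omega$. This property persists when $B$ decreases. When $B$ is reduced,
$\mathcal O(\dv_B\omega)$ is the saturated subsheaf of $\Omega^p_X(\log B)$
generated by $\omega$, and we recover the notion of the introduction.

\begin{lemma}\label{L:CP}
Let $(F,B)$ be a log Calabi--Yau pair and $\mu:X\to F$ a log resolution. Let
$B_X$ be the strict transform of $B$ plus the reduced exceptional divisor. Then
$\kappa(\dv_{B_X}\omega)\le0$ for every non-zero rational $p$-form $\omega$.
\end{lemma}

\begin{proof}
The divisor $K_X+B_X$ is $\Q$-linearly equivalent to an effective
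$\mu$-exceptional divisor. Let $\pi$ be a Kawamata cover adapted to $B_X$. The
orbifold cotangent bundle $\pi^*\Omega^1(X,B_X)$ has determinant
$\pi^*(K_X+B_X)$. In its $p$-th exterior power, $\omega$ generates the saturated
subsheaf $\mathcal O(\pi^*\dv_{B_X}\omega)$.

Since $K_X+B_X$ is pseudo-effective, \cite[Theorem 1.3]{CP} applies: every
quotient of a tensor power of the orbifold cotangent bundle has non-negative
degree on the pull-back of a movable class. Take the class
$\beta=(\mu^*A)^{n-1}$ with $A$ ample on $F$. We obtain
\[
\dv_{B_X}\omega\cdot\beta\le\binom{n-1}{p-1}(K_X+B_X)\cdot\beta=0 .
\]
An effective divisor with a moving component has positive degree on $\beta$, and
the lemma follows.
\end{proof}

\subsection{Removing finite multiplicities}
The idea of replacing an orbifold by a special manifold of larger dimension
appears in \cite{OAhalf}, for a fourfold with one divisor of multiplicity two. We
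carry it out in general by means of Halphen surfaces.

\begin{lemma}\label{L:Halphen}
Let $(X,\Delta)$ be a special smooth orbifold. Then $\pi_1(X,\Delta)$ is a
quotient of the fundamental group of a special quasiprojective manifold.
\end{lemma}

\begin{proof}
Write $\Delta=D_\infty+\sum(1-1/m_i)D_i$ with all $m_i$ finite.

For $m\ge2$, a Halphen surface of index $m$ has a genus one fibration
$h:H_m\to\P^1$ whose only multiple fibre is $h^*(0)=m\Gamma$, with $\Gamma$
smooth \cite[Chapter V, \S6]{CD}. By Kodaira's classification every other fibre
has a reduced component. So $h$ has a local section near every point other than
$0$. A disc transverse to $\Gamma$ lifts the map $w\mapsto w^m$.

\emph{Construction.} For each $i$ choose a very ample $A$ such that $D_i+m_iA$ is
very ample. For $0\le j\le n$ choose general members $C_{ij}\in|A|$ and
$T_{ij}\in|D_i+m_iA|$, and a rational function $\varphi_{ij}$ with
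\[
\dv\varphi_{ij}=D_i+m_iC_{ij}-T_{ij}.
\]
We have $\bigcap_j(C_{ij}\cup T_{ij})=\emptyset$. Hence at every point of $D_i$,
some $\varphi_{ij}$ is a local equation of $D_i$.

Over a dense open subset of $X$, form the fibre product of the pull-backs of the
surfaces $H_{m_i}$ by the $\varphi_{ij}$. This is a smooth family of products of
genus one curves. Let $Y$ be a resolution of its closure in
$X\times\prod_{i,j}H_{m_i}$, with projection $q:Y\to X$, such that
$D_Y=q^{-1}(D_\infty)$ has simple normal crossings. Put $V=Y\setminus D_Y$.

\emph{Fundamental groups.} The general fibre of $q$ is connected, so the
fundamental group of $q^{-1}(X\setminus\Supp\Delta)$ surjects onto
$\pi_1(X,\Delta)$. The meridian of a prime divisor $E\subset V$ maps to a product
of commuting meridians $\prod\gamma_i^{e_i}$, where $e_i=\ord_Eq^*D_i$. The
function $\varphi_{ij}\circ q$ factors through $h$, so its zero divisor is
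divisible by $m_i$. Choosing $j$ so that $\varphi_{ij}$ is a local equation of
$D_i$ at a general point of $q(E)$, we see that $m_i$ divides $e_i$. Hence the
surjection factors through $\pi_1(V)$.

\emph{The manifold $V$ is special.} Suppose that $L\subset\Omega_Y^p(\log D_Y)$
is saturated of rank one, with $\kappa(L)\ge p\ge1$. Choose algebraically
independent ratios $u_1,\dots,u_p$ of sections of some $L^{\otimes k}$.

On a general fibre $\Phi$ of $q$, the bundle $\Omega^p_Y|_\Phi$ is an iterated
extension of trivial bundles. So $L|_\Phi$ has a non-zero map to
$\mathcal O_\Phi$, and $h^0(\Phi,L^{\otimes k})\le1$. It follows that
$u_i\in\C(X)$.

We next use Bogomolov's classical argument. On a generically finite cover of $Y$,
the $k$-th roots of the chosen sections become logarithmic $p$-forms, which are
closed \cite[3.2.14]{Del2}. Hence $du_i\wedge L=0$ for all $i$. So $L$ is
generically generated by $q^*\omega$, where $\omega=du_1\wedge\dots\wedge du_p$.
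Every section of $L^{\otimes k}$ is then of the form $v\,(q^*\omega)^{\otimes k}$
with $v$ regular on $\Phi$, that is, with $v\in\C(X)$. We claim that
\begin{equation}\label{eq:claim}
\dv v+k\dv_\Delta\omega\ge0 .
\end{equation}
This gives $\kappa(\dv_\Delta\omega)\ge p$, contradicting the hypothesis.

Let $E=\{z_1=0\}$ be a prime divisor of $X$, seen near a general point. Put
$m=m_i$ if $E=D_i$, and $m=1$ otherwise. Consider
$\nu(w,z_2,\dots,z_n)=(w^m,z_2,\dots,z_n)$. Each map $\varphi_{ij}\circ\nu$ to
$\P^1$ is holomorphic, and it either avoids $0$ or is an $m_i$-th power. In both
cases it lifts to $H_{m_i}$. So $\nu$ lifts to a meromorphic map to $Y$, which is
holomorphic near a general point of $\{w=0\}$.

Pull back the section $v\,(q^*\omega)^{\otimes k}$ by this lift. We find that
$\nu^*(v\,\omega^{\otimes k})$ is a holomorphic tensor if $E\not\subset D_\infty$,
and a logarithmic one if $E\subset D_\infty$. Since $\nu^*dz_1$ vanishes to order
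$m-1=m(1-1/m)$, this is exactly \eqref{eq:claim} along $E$.
\end{proof}

\subsection{Proof of Proposition \ref{P:CY}}
Take $(X,B_X)$ as in Lemma \ref{L:CP}.

(1) Every logarithmic form $\eta\ne0$ on $V$ satisfies $\dv_{B_X}\eta\ge0$. Let
$\alpha_1,\dots,\alpha_p$ be a maximal family of logarithmic $1$-forms on $V$
which are independent over $\C(F)$, and put
$\omega=\alpha_1\wedge\dots\wedge\alpha_p$. Any logarithmic $1$-form can be
written $\sum u_i\alpha_i$ with $u_i\in\C(F)$, and then each $u_i\omega$ is
logarithmic. So $1$ and $u_i$ are sections of $\dv_{B_X}\omega$. By Lemma
\ref{L:CP}, the $u_i$ are constant.

(2) On $X$ we have $\Delta_\rho\le B_X$. By Lemma \ref{L:CP}, the smooth orbifold
$(X,\Delta_\rho)$ is special. The group of $\rho$ is a quotient of
$\pi_1(X,\Delta_\rho)$, and we conclude by Lemma \ref{L:Halphen} and Theorem
\ref{T:JL}. \qed

\begin{thebibliography}{99}

\bibitem{Ara} D. Arapura, \emph{Toward the structure of fibered fundamental
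groups of projective varieties}, J. \'Ec. polytech. Math. \textbf{4} (2017),
595--611.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence
of minimal models for varieties of log general type}, J. Amer. Math. Soc.
\textbf{23} (2010), 405--468.

\bibitem{BF} L. Braun and F. Figueroa, \emph{Fundamental groups and
coregularity: klt pairs with trivial and nef log-anticanonical class},
arXiv:2610.21358.

\bibitem{CDY} B. Cadorel, Y. Deng and K. Yamanoi, \emph{Hyperbolicity and
fundamental groups of complex quasi-projective varieties (III): Applications},
2026.

\bibitem{Cam94} F. Campana, \emph{Remarques sur le rev\^etement universel des
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Soc. Math. France \textbf{122}
(1994), 255--284.

\bibitem{Cam11} F. Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et
classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes},
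J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem{CP} F. Campana and M. P\u aun, \emph{Foliations with positive slopes and
birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES
\textbf{129} (2019), 1--49.

\bibitem{CDHP} J. Cao, Y. Deng, C. Hacon and M. P\u aun, \emph{Two-step nilpotent
monodromy of local systems on special varieties}, arXiv:2603.14539.

\bibitem{CS} K. Corlette and C. Simpson, \emph{On the classification of rank-two
representations of quasiprojective fundamental groups}, Compos. Math.
\textbf{144} (2008), 1271--1331.

\bibitem{CD} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Progr. Math.
\textbf{76}, Birkh\"auser, 1989.

\bibitem{Del2} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{Del3} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem{FGSW} X. Fu, B. Guo, J. Song and J. Wang, \emph{Fundamental groups of
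Calabi--Yau spaces}, arXiv:2610.09269.

\bibitem{FS} X. Fu and J. Song, \emph{Twisted K\"ahler--Einstein metrics and
orbifold fundamental groups for log canonical pair}, arXiv:2612.04996.

\bibitem{Gro} A. Grothendieck, \emph{Un th\'eor\`eme sur les homomorphismes de
sch\'emas ab\'eliens}, Invent. Math. \textbf{2} (1966), 59--78.

\bibitem{JL} T. Jiang and J. Li, \emph{Virtual two-step nilpotency of the
fundamental groups of special quasi-K\"ahler manifolds}, arXiv:2611.14283.

\bibitem{Kaw} Y. Kawamata, \emph{Characterization of abelian varieties},
Compositio Math. \textbf{43} (1981), 253--276.

\bibitem{Kol93} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic
varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{Kol95} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms},
Princeton Univ. Press, 1995.

\bibitem{LPT} F. Loray, J. V. Pereira and F. Touzet, \emph{Representations of
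quasi-projective groups, flat connections and transversely projective
foliations}, J. \'Ec. polytech. Math. \textbf{3} (2016), 263--308.

\bibitem{MPT} M. Mendes Lopes, R. Pardini and S. Tirabassi, \emph{A footnote to a
theorem of Kawamata}, Math. Nachr. \textbf{296} (2023); addendum with O. Fujino.

\bibitem{OAcamp} OpenAI, \emph{The abelianity conjecture for special compact
K\"ahler manifolds}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{OAhalf} OpenAI, \emph{A conditional abelianity theorem for special
fourfold pairs with a half-weight divisor}, preprint, 2026,
\url{github.com/openai/math}.

\bibitem{OAab} OpenAI, \emph{Log abundance in characteristic zero}, preprint,
2026, \url{github.com/openai/math}.

\bibitem{OAmm} OpenAI, \emph{Minimal models and Mori fibre spaces for generalized
log canonical $\Q$-pairs}, preprint, 2026, \url{github.com/openai/math}.

\bibitem{SZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge
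structure I}, Invent. Math. \textbf{80} (1985), 489--542.

\bibitem{Wit} O. Wittenberg, \emph{On Albanese torsors and the elementary
obstruction}, Math. Ann. \textbf{340} (2008), 805--838.

\end{thebibliography}
\end{document}
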